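\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S^3}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Tr}{Tr}
\title[Sharp Sobolev inequalities on free groups]{Sharp Sobolev inequalities on free groups via comparison with the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the von Neumann algebra of every free group satisfies conformally invariant inequalities of the sphere $\mathbb S^3$ with their classical constants, word length replacing the degree of a spherical harmonic. This holds for Lieb's Sobolev inequalities with integer exponent, for the Beckner--Onofri inequality, and for the reverse Sobolev inequalities with real exponent $q<-3$. In infinite rank none of the coefficients can be improved. For the remaining exponents $q>2$ we determine the best constant to within two percent. We also prove that the optimal hypercontractive time of the Poisson semigroup persists for multipliers of polynomial decay: $(1+|g|/3)^{-t}$ is a contraction from $L_p$ to $L_q$ exactly when $(3/4)^{2t}\le(p-1)/(q-1)$.
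\end{abstract}
\maketitle

\section{Introduction}\label{Sec: Introduction}
On a sphere, the sharp logarithmic Sobolev inequality (LSI) is one consequence of a larger family of sharp inequalities. Lieb~\cite{Lieb} found the best constant in the conformally invariant Hardy--Littlewood--Sobolev inequality, and hence in the Sobolev inequalities of fractional order, extending the theorem of Aubin~\cite{Aubin} and Talenti~\cite{Talenti}. Beckner~\cite{Beckner92,Beckner93} wrote these inequalities in terms of spherical harmonics. He derived from them an exponential inequality of Onofri type and the optimal hypercontractivity of the Poisson semigroup. The family continues to negative exponents~\cite{YangZhu,FKT}.

For free groups, work on sharp constants has concentrated on hypercontractivity. Let $\F_n$ be the free group of rank $1\le n\le\infty$, let $\tau$ be the canonical trace on $\mathcal L(\F_n)$, and let $A\lambda_g=|g|\lambda_g$ be the word-length generator. The case $n=1$ is Weissler's theorem on the circle~\cite{Weissler}, and Biane~\cite{Biane} treated the free Gaussian analogue. After partial results in~\cite{JPPPR,JPPP,RicardXu}, Xie and Zhang~\cite{XieZhang} and, by a different method, Yao~\cite{Yao1,Yao2} proved
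\begin{equation}\label{Ineq: Known LSI}
\Ent_\tau(x^2)\le2\sum_g|g|\,|\widehat x(g)|^2,\qquad x\ge0,
\end{equation}
where $\Ent_\tau(h)=\tau(h\log h)-\tau(h)\log\tau(h)$. Equivalently, $e^{-tA}$ is a contraction from $L_p$ to $L_q$ as soon as $e^{-2t}\le(p-1)/(q-1)$. Sobolev embeddings for $\mathcal L(\F_n)$ were studied by Youn~\cite{Youn}, who showed that for $n\ge2$ the optimal exponents are those of dimension three. To our knowledge, their best constants have not been determined.

Our main result shows that $\Sph$ also supplies the constants. For $q\ge2$ or $q<-3$, put
\begin{equation}\label{Eqn: Multiplier}
\gamma_k(q)=\prod_{j=0}^{k-1}\frac{j+3-3/q}{j+3/q},\qquad \cS_q(x)=\sum_{g\in\F_n}\gamma_{|g|}(q)\,|\widehat x(g)|^2.
\end{equation}
The numbers $\gamma_k(q)$ are the normalized eigenvalues of the conformally covariant operator of order $3-6/q$ on $\Sph$. We have $\gamma_0(q)=1$ and $\gamma_1(q)=q-1$. For $q<-3$, all $\gamma_k(q)$ with $k\ge1$ are negative.

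\begin{theorem}[Sharp Sobolev inequalities on free groups]\label{Thm: Sharp Sobolev}
Let $1\le n\le\infty$ and $x\in\mathbb C[\F_n]$.
\begin{enumerate}
\item For every integer $q\ge3$,
\begin{equation}\label{Ineq: Sobolev}
\norm x_q^2\le\cS_q(x).
\end{equation}
The inequality extends to all $x\in L_2$ with $\cS_q(x)<\infty$, and equality holds only for scalars.
\item If $x$ is self-adjoint, then
\begin{equation}\label{Ineq: Onofri}
\log\tau(e^x)\le\tau(x)+\frac1{12}\sum_g|g|(|g|+1)(|g|+2)\,|\widehat x(g)|^2.
\end{equation}
\item If $x$ is positive and invertible, then for every real $q<-3$,
\begin{equation}\label{Ineq: Reverse Sobolev}
\cS_q(x)\le\tau(x^q)^{2/q}.
\end{equation}
\end{enumerate}
In each inequality the coefficient of the words of length one is optimal for every $n$. For $n=\infty$, the coefficient of the words of length $k$ is optimal for every $k$.
\end{theorem}

For $q=6$, inequality~\eqref{Ineq: Sobolev} is the analogue of the Aubin--Talenti inequality:
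\[
\norm x_6^2\le\norm x_2^2+\frac43\sum_g|g|(|g|+2)\,|\widehat x(g)|^2.
\]
On $\F_\infty$ the factor $4/3$ cannot be lowered, however large a multiple of $\norm x_2^2$ is allowed. The exponent $q=-6$ corresponds to the Paneitz operator. The restriction $q<-3$ is necessary: the sphere also satisfies a sharp inequality for $-3<q<-3/2$, and this one fails on every free group (Remark~\ref{Rmk: Fourth order}).

Duality gives sharp inequalities of Hardy--Littlewood--Sobolev type. Write
\[
\cS_q^*(f)=\sum_g\gamma_{|g|}(q)^{-1}|\widehat f(g)|^2,\qquad q'=\frac q{q-1}.
\]

\begin{corollary}[Sharp Hardy--Littlewood--Sobolev inequalities]\label{Cor: HLS}
Let $1\le n\le\infty$. If $q\ge3$ is an integer, then $\cS_q^*(f)\le\norm f_{q'}^2$ for all $f\in L_{q'}$. If $q<-3$, then $\cS_q^*(f)\ge\norm f_{q'}^2$ for all positive $f\in\mathbb C[\F_n]$. If $f\in L_1$ is positive and $\tau(f)=1$, then
\[
\Ent_\tau(f)\ge3\sum_{g\ne e}\frac{|\widehat f(g)|^2}{|g|(|g|+1)(|g|+2)}.
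\]
\end{corollary}

We expect~\eqref{Ineq: Sobolev} to hold for every real $q>2$, but we have not proved this. For noninteger exponents we obtain it up to a small factor, uniformly in $q$ and $n$.

\begin{theorem}[Real exponents]\label{Thm: Real exponents}
For $1\le n\le\infty$, $2\le q<\infty$ and $x\in\mathbb C[\F_n]$,
\begin{equation}\label{Ineq: Real exponents}
\norm x_q^2\le1.018\,\cS_q(x).
\end{equation}
Moreover,
\begin{equation}\label{Ineq: Conformal LSI}
\Ent_\tau(|x|^2)\le3\sum_g\log(1+|g|)\,|\widehat x(g)|^2,
\end{equation}
and the constant $3$ is optimal for every $n\ge2$.
\end{theorem}

Thus the linear weight in~\eqref{Ineq: Known LSI} can be replaced by a logarithmic one. At length one, however, \eqref{Ineq: Conformal LSI} has the coefficient $3\log2>2$, so it misses the optimal hypercontractive time. Our last theorem achieves logarithmic growth and the optimal time together.

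\begin{theorem}[Optimal hypercontractivity for Bessel potentials]\label{Thm: Bessel}
Let $1\le n\le\infty$, and let
\[
\psi(k)=\frac{\log(1+k/3)}{\log(4/3)}\qquad\text{or}\qquad\psi(k)=k^\alpha,\quad\tfrac34\le\alpha\le1.
\]
Then
\begin{equation}\label{Ineq: Tight LSI}
\Ent_\tau(x^2)\le2\sum_g\psi(|g|)\,|\widehat x(g)|^2,\qquad x\in L_2,\quad x\ge0.
\end{equation}
For $1<p\le q<\infty$, the map $e^{-t\psi(A)}$ is a contraction from $L_p$ to $L_q$ if and only if $e^{-2t}\le(p-1)/(q-1)$. In particular,
\[
\norm{(1+A/3)^{-t}}_{L_p\to L_q}\le1\quad\Longleftrightarrow\quad\Bigl(\frac34\Bigr)^{2t}\le\frac{p-1}{q-1}.
\]
\end{theorem}

The case $\alpha=1$ is~\eqref{Ineq: Known LSI}, and every other case strengthens it. On $\F_\infty$ the theorem fails for $\alpha<\log_2(8/5)=0.678\ldots$ and for $\psi(k)=\log_2(1+k)$; see Remark~\ref{Rmk: Threshold}. We do not know the exact threshold for $\alpha$.

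The link with $\Sph=SU(2)$ is that the side lengths of a triangle in a tree obey the Clebsch--Gordan rule. We associate with $x$ the class function
\[
x^\sharp=\sum_k\Bigl(\sum_{|g|=k}|\widehat x(g)|^2\Bigr)^{1/2}\chi_k,
\]
where $\chi_k$ is the character of dimension $k+1$. The estimate behind Haagerup's inequality~\cite{Haagerup} then says that $x\mapsto x^\sharp$ is submultiplicative, coefficient by coefficient. This bounds all moments of $x$ by those of $x^\sharp$ and leaves every Sobolev norm unchanged. Complete positivity of the Riesz potentials handles odd exponents, and radial elements show that nothing is lost in large rank.

Moment comparisons have a long history in this subject. Even moments of free polynomials are estimated by noncrossing diagrams in~\cite{BianeSpeicher,KempSpeicher}, Fourier majorants are used for hypercontractivity in~\cite{JPPP}, and Chebyshev polynomials enter the semicircular Haagerup inequality in~\cite{Parraud}. The case $q=3$ of~\eqref{Ineq: Sobolev} is essentially the third-moment estimate of Xie and Zhang in a different form; see Remark~\ref{Rmk: Third moment}.

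Theorem~\ref{Thm: Bessel} needs a further idea, because a logarithmic energy does not control $\tau(x^3)$. We write $\tau(x^2\log x)$ as an integral of minima of $\tau(xv^2)+w\norm{x-v}_2^2$ over $v$. This is the variational formula for the parallel sum~\cite{AndersonDuffin}, used as in Kosaki's expression for relative entropy~\cite{Kosaki}; a related resolvent bound appears in~\cite{Yao2}. Taking for $v$ a smoothing of $x$ adapted to $w$ bounds the entropy by a cubic form whose weights decay with the word length.

Section~\ref{Sec: Preliminaries} collects the required facts on free groups and on the sphere. Section~\ref{Sec: Comparison} proves the comparison and its converse in large rank. Theorems~\ref{Thm: Sharp Sobolev} and~\ref{Thm: Real exponents} are proved in Section~\ref{Sec: Sobolev}. Section~\ref{Sec: Bessel} deduces Theorem~\ref{Thm: Bessel} from a weighted cubic estimate, which is established in Section~\ref{Sec: Cubic}.

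\section{Preliminaries}\label{Sec: Preliminaries}

\subsection{Free group algebras and word-length multipliers}
We write $L_p$ for the noncommutative $L_p$ space of $(\mathcal L(\F_n),\tau)$, with $\norm x_p=\tau(|x|^p)^{1/p}$ for $0<p<\infty$, and $\inner{x,y}=\tau(x^*y)$. See~\cite{PisierXu} for H\"older's inequality, duality and complex interpolation. The Fourier coefficients $\widehat x(g)=\tau(\lambda_g^*x)$ are continuous on $L_1$. A \emph{polynomial} is an element of $\mathbb C[\F_n]$. Polynomials are dense in $L_p$ for $1\le p<\infty$. Approximating $f^{1/2}$ in $L_{2p}$ shows that positive polynomials are dense in the positive cone of $L_p$. Throughout,
\[
x_k=\Pi_kx=\sum_{|g|=k}\widehat x(g)\lambda_g,\qquad b_k=\norm{x_k}_2.
\]

For $0\le z\le1$, the multiplier $z^A:\lambda_g\mapsto z^{|g|}\lambda_g$ is unital, trace preserving and completely positive~\cite{Haagerup}. The same is true of any average of these maps against a probability measure. This applies to $e^{-t\psi(A)}$ for the Bernstein functions $\psi$ of Theorem~\ref{Thm: Bessel}. For $q>2$ it also applies to the Riesz potential $K_q\lambda_g=\gamma_{|g|}(q)^{-1}\lambda_g$, since
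\begin{equation}\label{Eqn: Beta}
\frac1{\gamma_k(q)}=\frac1{B(a,3-2a)}\int_0^1z^k\,z^{a-1}(1-z)^{2-2a}\dd z,\qquad a=\frac3q.
\end{equation}

Call a triple $(i,j,k)$ of nonnegative integers \emph{admissible} if $|i-j|\le k\le i+j$ and $i+j+k$ is even. The admissible triples are parametrized bijectively by $(r+s,s+t,t+r)$ with integers $r,s,t\ge0$. The next lemma comes from~\cite{Haagerup} and is stated in this form in~\cite{XieZhang,Yao2}.

\begin{lemma}\label{Lem: Projection}
For polynomials $x,y$, we have $\norm{\Pi_k(x_iy_j)}_2\le\norm{x_i}_2\norm{y_j}_2$ if $(i,j,k)$ is admissible, and $\Pi_k(x_iy_j)=0$ otherwise.
\end{lemma}
\begin{proof}
If $d$ pairs of letters cancel in a product of words of lengths $i$ and $j$, the result has length $k=i+j-2d$, where $0\le d\le\min\{i,j\}$. Fix such a $k$, and split each word of length $k$ as $g'g''$ with $|g'|=i-d$. Then
\[
\widehat{x_iy_j}(g'g'')=\sum_{|h|=d}\widehat{x_i}(g'h)\,\widehat{y_j}(h^{-1}g'').
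\]
Apply Cauchy--Schwarz in $h$ and sum over $g'$ and $g''$. Each word of length $i$ occurs at most once as $g'h$, and each word of length $j$ at most once as $h^{-1}g''$.
\end{proof}

\subsection{Zonal functions and sharp inequalities on the three-sphere}
Integrals over $\Sph\subset\mathbb R^4$ are taken with respect to the uniform probability measure. Fix a pole $o\in\Sph$, write $\xi\cdot o=\cos\vartheta$, and put
\[
\chi_k(\xi)=\frac{\sin(k+1)\vartheta}{\sin\vartheta},\qquad k\ge0.
\]
These are the characters of $SU(2)$. They are orthonormal, $\chi_k$ is a spherical harmonic of degree $k$, and
\begin{equation}\label{Eqn: Clebsch Gordan}
|\chi_k|\le\chi_k(o)=k+1,\qquad\chi_i\chi_j=\sum_{k:\ (i,j,k)\text{ admissible}}\chi_k.
\end{equation}
A \emph{zonal polynomial} is a finite linear combination of the $\chi_k$. For a function $F$ with spherical harmonic components $F_k$, set $\cS_q(F)=\sum_k\gamma_k(q)\norm{F_k}_2^2$.

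We use the following classical results. Part (1) is due to Lieb~\cite{Lieb}, in the formulation of~\cite{Beckner93}. Part (2) is due to Beckner~\cite{Beckner93}; see also~\cite{CarlenLoss}. Part (3) is due to Frank, K\"onig and Tang~\cite{FKT}, and to Yang and Zhu~\cite{YangZhu} for $q=-6$.

\begin{theorem}\label{Thm: Sphere}
The following hold on $\Sph$, where $\zeta\in\mathbb R^4$ and $|\zeta|<1$.
\begin{enumerate}
\item If $2<q<\infty$ and $\cS_q(F)<\infty$, then $\norm F_q^2\le\cS_q(F)$. Equality holds exactly for the multiples of $(1-\zeta\cdot\xi)^{-3/q}$.
\item If $F$ is smooth and real, then
\[
\log\int e^F\le\int F+\frac1{12}\sum_kk(k+1)(k+2)\norm{F_k}_2^2,
\]
with equality for $F=-3\log(1-\zeta\cdot\xi)$.
\item If $q<-3$ and $F$ is smooth and strictly positive, then $\cS_q(F)\le(\int F^q)^{2/q}$, with equality for $F=(1-\zeta\cdot\xi)^{-3/q}$.
\end{enumerate}
\end{theorem}

Taking $\zeta=2\theta o$ gives the zonal extremals
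\begin{equation}\label{Eqn: Extremals}
(1-\theta\chi_1)^{-3/q}\quad\text{and}\quad-3\log(1-\theta\chi_1),\qquad0<|\theta|<\tfrac12.
\end{equation}
Their $\chi_k$-coefficients decay geometrically, and \emph{none of the coefficients with $k\ge1$ vanishes}. Indeed, by reflection we may assume $\theta>0$. The Taylor coefficients of $\chi_1^m$, $m\ge1$, are then nonzero and of one sign. By~\eqref{Eqn: Clebsch Gordan}, $\chi_1^m$ is a nonnegative combination of characters that contains $\chi_m$.

\section{Comparison with the three-sphere}\label{Sec: Comparison}

\subsection{The zonal majorant}
For a polynomial $x$, put $x^\sharp=\sum_kb_k\chi_k$. Then
\begin{equation}\label{Eqn: Same norm}
\cS_q(x^\sharp)=\cS_q(x),\qquad\norm{x^\sharp}_\infty=x^\sharp(o).
\end{equation}

\begin{proposition}\label{Prop: Comparison}
For polynomials $y^{(1)},\ldots,y^{(m)}$,
\begin{equation}\label{Ineq: Moments}
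\bigl|\tau(y^{(1)}\cdots y^{(m)})\bigr|\le\int(y^{(1)})^\sharp\cdots(y^{(m)})^\sharp.
\end{equation}
If $u$ is a self-adjoint polynomial, then $\norm u_\infty\le u^\sharp(o)$, and
\begin{equation}\label{Ineq: Power series}
\tau(\varphi(u))\le\int\varphi(u^\sharp)
\end{equation}
for every power series $\varphi$ with nonnegative coefficients and radius of convergence larger than $u^\sharp(o)$.
\end{proposition}
\begin{proof}
Write $F\preceq G$ if every $\chi_k$-coefficient of $G-F$ is nonnegative. By~\eqref{Eqn: Clebsch Gordan}, this order is preserved under multiplication by a zonal polynomial with nonnegative coefficients. Lemma~\ref{Lem: Projection} gives
\[
\norm{\Pi_k(xy)}_2\le\sum_{i,j:\ (i,j,k)\text{ admissible}}\norm{x_i}_2\norm{y_j}_2,
\]
and the right-hand side is the $\chi_k$-coefficient of $x^\sharp y^\sharp$. Thus $(xy)^\sharp\preceq x^\sharp y^\sharp$. Iterating and comparing the coefficients of $\chi_0$ proves~\eqref{Ineq: Moments}. In particular $|\tau(u^m)|\le\int(u^\sharp)^m$ for all $m$. Even $m\to\infty$ give the norm bound, and summation over $m$ gives~\eqref{Ineq: Power series}.
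\end{proof}

\subsection{Radial elements in large rank}
For finite $n$, let $\sigma_k\in\mathbb C[\F_n]$ be the sum of all $\lambda_g$ with $|g|=k$, normalized in $L_2$. We regard $\F_n$ as a subgroup of $\F_\infty$. The following form of the free central limit theorem shows that the comparison is asymptotically exact.

\begin{lemma}\label{Lem: Radial limit}
Let $F=\sum_k\beta_k\chi_k$ be a real zonal polynomial, and put $x^{(n)}=\sum_k\beta_k\sigma_k\in\mathbb C[\F_n]$. Let $\varphi$ be continuous on an open interval $I\supset F(\Sph)$. Then $\norm{\Pi_kx^{(n)}}_2=|\beta_k|$, the spectrum of $x^{(n)}$ lies in $I$ for large $n$, and $\tau(\varphi(x^{(n)}))\to\int\varphi(F)$.
\end{lemma}
\begin{proof}
Put $\delta_n=(1-\frac1{2n})^{1/2}$. Counting neighbors in the Cayley tree gives
\begin{equation}\label{Eqn: Radial recursion}
\sigma_1^2=\delta_n\sigma_2+\mathbf1,\qquad\sigma_1\sigma_k=\delta_n(\sigma_{k+1}+\sigma_{k-1}),\quad k\ge2.
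\end{equation}
At $\delta_n=1$ this is the recursion satisfied by the $\chi_k$. Hence the moments of $\sigma_1$ converge to those of $\chi_1$. Moreover, $x^{(n)}=P_n(\sigma_1)$ and $F=P(\chi_1)$, where $P_n,P$ are polynomials of one variable and $P_n\to P$ uniformly on $[-2,2]$. Since $\norm{\sigma_1}_\infty\le2$ and $\chi_1(\Sph)=[-2,2]$, the assertions follow.
\end{proof}

\section{Sharp Sobolev inequalities}\label{Sec: Sobolev}

\subsection{Integer exponents}
\begin{proof}[Proof of Theorem~\ref{Thm: Sharp Sobolev}(1)]
For a positive polynomial $x$, Proposition~\ref{Prop: Comparison}, Theorem~\ref{Thm: Sphere} and~\eqref{Eqn: Same norm} give
\begin{equation}\label{Ineq: Positive chain}
\tau(x^q)\le\int(x^\sharp)^q\le\norm{x^\sharp}_q^q\le\cS_q(x)^{q/2}.
\end{equation}
To remove positivity we pass to the dual inequality. Let $f$ be a positive polynomial. By~\eqref{Eqn: Beta}, $x=K_qf$ is a positive polynomial, and $\cS_q(x)=\inner{f,x}=\cS_q^*(f)$. Hence
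\[
\cS_q^*(f)\le\norm f_{q'}\norm x_q\le\norm f_{q'}\,\cS_q^*(f)^{1/2},
\]
that is,
\begin{equation}\label{Ineq: HLS}
\cS_q^*(f)\le\norm f_{q'}^2.
\end{equation}
By density and Fatou's lemma, \eqref{Ineq: HLS} holds for all positive $f\in L_{q'}$.

Now let $f\in\mathcal L(\F_n)$ be arbitrary. Both matrices $\left(\begin{smallmatrix}|f^*|&\pm f\\\pm f^*&|f|\end{smallmatrix}\right)$ are positive. Apply $K_q$ entrywise to one of them and take the trace of its product with the other. Complete positivity of $K_q$ yields
\begin{equation}\label{Ineq: Modulus}
2\cS_q^*(f)\le\cS_q^*(|f|)+\cS_q^*(|f^*|).
\end{equation}
Thus~\eqref{Ineq: HLS} holds for bounded $f$, and then for all $f\in L_{q'}$. In particular $\cS_q^*$ is continuous on $L_{q'}$, and~\eqref{Ineq: Modulus} extends to $L_{q'}$ by spectral truncation of $|f|$. For any polynomial $x$,
\[
|\inner{f,x}|\le\cS_q^*(f)^{1/2}\cS_q(x)^{1/2}\le\norm f_{q'}\,\cS_q(x)^{1/2},
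\]
which proves~\eqref{Ineq: Sobolev}. If $x\in L_2$ and $\cS_q(x)<\infty$, its finite Fourier sums are therefore Cauchy in $L_q$, and the last display extends to $x$.

We turn to the case of equality. First let $x\ge0$ be a nonzero extremal, so that $b_0=\tau(x)>0$. For a self-adjoint polynomial with positive trace, expand $\tau(x^q)$ into the terms $\tau(x_{k_1}\cdots x_{k_q})$. Apply~\eqref{Ineq: Moments} to each term except the $3\binom q3$ terms whose nonzero indices are $1,1,2$. This gives
\begin{equation}\label{Ineq: Remainder}
\tau(x^q)\le\int(x^\sharp)^q-3\binom q3b_0^{q-3}\,b_2\bigl(b_1^2-\norm{\Pi_2(x_1^2)}_2\bigr).
\end{equation}
The self-adjoint finite Fourier sums of our extremal converge to it in $L_q$, and their majorants converge to $x^\sharp$ in $L_q(\Sph)$. So~\eqref{Ineq: Remainder} holds for $x$. Comparing with~\eqref{Ineq: Positive chain}, we see that the subtracted term vanishes and that $x^\sharp$ is a zonal extremal on $\Sph$. If $x^\sharp$ were not constant, it would be a multiple of the first function in~\eqref{Eqn: Extremals}, so $b_1,b_2>0$. But then
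\[
\norm{\Pi_2(x_1^2)}_2^2=b_1^4-\sum_{|g|=1}|\widehat x(g)|^4<b_1^4,
\]
a contradiction. Hence positive extremals are scalars.

Finally, let $\norm x_q=\cS_q(x)=1$, and choose $f$ with $\norm f_{q'}=\inner{f,x}=1$. Then $\cS_q^*(f)=1$, and $\cS_q^*(|f|)=1$ by~\eqref{Ineq: Modulus}. The positive element $y=K_q|f|$ satisfies $\cS_q(y)=\inner{|f|,y}=1$, so it is an extremal and hence a scalar. Therefore $|f|=\mathbf1$ and $\cS_q^*(f)=\norm f_2^2$. Since $\gamma_k(q)>1$ for $k\ge1$, the element $f$ is a scalar. Thus $|\tau(x)|^2=1=\cS_q(x)$, and $x$ is a scalar.
\end{proof}

\begin{remark}\label{Rmk: Third moment}
For a self-adjoint polynomial $u$ with $\tau(u)=0$, put $S=\norm u_2$ and $Q=\inner{u,(A-1)u}^{1/2}$. Xie and Zhang~\cite{XieZhang} prove $\tau(u^3)\le3S^2Q+Q^3$ and combine it with a cubic majorant of Frank and Ivanisvili to obtain~\eqref{Ineq: Known LSI}. Since $\gamma_k(3)=k+1$, their estimate is equivalent to
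\[
\tau\bigl((c+u)^3\bigr)\le(c^2+2S^2+Q^2)^{3/2}=\cS_3(c+u)^{3/2}\qquad\text{for all }c\ge0.
\]
One implication is $\Tr H^3\le(\Tr H^2)^{3/2}$ for $H=\left(\begin{smallmatrix}c&S\\S&Q\end{smallmatrix}\right)$. For the other take $c=S^2/Q$, or let $c\to\infty$ if $Q=0$.
\end{remark}

\subsection{The exponential endpoint and negative exponents}
\begin{proof}[Proof of Theorem~\ref{Thm: Sharp Sobolev}(2) and (3)]
For (2), put $u=x-\tau(x)\mathbf1$. Then $\int u^\sharp=0$ and $\tau(e^u)\le\int e^{u^\sharp}$ by~\eqref{Ineq: Power series}. Now apply Theorem~\ref{Thm: Sphere}(2).

For (3) we prove slightly more: \emph{if $q<-3$ and $x$ is a self-adjoint polynomial with $\tau(x)>0$ and $\cS_q(x)>0$, then $x$ is positive and invertible, and~\eqref{Ineq: Reverse Sobolev} holds.} This suffices, since~\eqref{Ineq: Reverse Sobolev} is trivial when $\cS_q(x)\le0$. Normalize $\tau(x)=1$ and put
\[
u=\mathbf1-x,\qquad D=\sum_{k\ge1}|\gamma_k(q)|\,b_k^2=1-\cS_q(x)<1.
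\]
We claim that $u^\sharp(o)<1$. Otherwise $\theta_0=1/u^\sharp(o)\le1$. For $0<\theta<\theta_0$ the function $1-\theta u^\sharp$ is strictly positive, so Theorem~\ref{Thm: Sphere}(3) gives
\[
\int(1-\theta u^\sharp)^q\le(1-\theta^2D)^{q/2}\le(1-D)^{q/2}.
\]
By Fatou's lemma, $(1-\theta_0u^\sharp)^q$ is integrable. This is impossible, because $0\le1-\theta_0u^\sharp\le C\vartheta^2$ and $\vartheta^{2q}$ is not integrable on $\Sph$.

Proposition~\ref{Prop: Comparison} now gives $\norm u_\infty<1$, so $x$ is positive and invertible. The series $\varphi(s)=(1-s)^q$ has nonnegative coefficients and radius of convergence one. Therefore
\[
\tau(x^q)\le\int(1-u^\sharp)^q\le(1-D)^{q/2}.
\]
Raising this to the negative power $2/q$ proves~\eqref{Ineq: Reverse Sobolev}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: HLS}]
The first assertion is~\eqref{Ineq: HLS}. For the second, normalize $\tau(f)=1$ and write $\cS_q^*(f)=1-D$, where $D\ge0$. Let $\theta>0$ satisfy $\theta^2D<1$, and put $x=\mathbf1+\theta\sum_{k\ge1}\gamma_k(q)^{-1}f_k$. Then $\cS_q(x)=1-\theta^2D>0$, so $x$ is positive and invertible by the preceding proof. H\"older's inequality for $f^{1/2}=(f^{1/2}x^{1/2})x^{-1/2}$ and~\eqref{Ineq: Reverse Sobolev} give
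\[
\norm f_{q'}\le\tau(fx)\,\norm{x^{-1}}_{|q|}\le\frac{1-\theta D}{\sqrt{1-\theta^2D}}.
\]
If $D\ge1$, letting $\theta\uparrow D^{-1/2}$ would force $f=0$. Hence $D<1$, and $\theta=1$ gives the claim.

For the last assertion, combine~\eqref{Ineq: Onofri} with the Gibbs variational inequality $\tau(fx)\le\Ent_\tau(f)+\log\tau(e^x)$. Take
\[
x=\sum_{g\in E}\frac{6\widehat f(g)}{|g|(|g|+1)(|g|+2)}\lambda_g,
\]
and let the finite symmetric set $E$ increase to $\F_n\setminus\{e\}$.
\end{proof}

\subsection{Optimality}
\begin{proof}[End of the proof of Theorem~\ref{Thm: Sharp Sobolev}]
Let $h$ be a self-adjoint polynomial supported on words of length one, with $\norm h_2=1$. Then
\begin{equation}\label{Eqn: Second order}
\tau\bigl((\mathbf1+\varepsilon h)^q\bigr)^{2/q}=1+(q-1)\varepsilon^2+O(\varepsilon^3),\qquad\log\tau(e^{\varepsilon h})=\tfrac12\varepsilon^2+O(\varepsilon^3).
\end{equation}
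So the coefficients at length one are optimal in every rank. Scalars show the same at length zero.

Suppose that one of the three inequalities remains true on $\F_\infty$ after the coefficient at some length $k\ge1$ is improved. By Lemma~\ref{Lem: Radial limit}, the improved inequality holds for real zonal polynomials on $\Sph$, assumed strictly positive in case (3). By truncation it holds for the corresponding function in~\eqref{Eqn: Extremals}. That function gives equality in the original inequality and has a nonzero $\chi_k$-coefficient, which is a contradiction.
\end{proof}

The leading constant is optimal as well. Let $q>2$, and suppose that $\norm x_q^2\le\sum_km_kb_k^2$ on $\mathbb C[\F_\infty]$, where $m_k\ge0$ and $m_k\le c\gamma_k(q)$ for all large $k$. As above, the inequality passes to the functions $(1-\theta\chi_1)^{-3/q}$, which we normalize in $L_q$. As $\theta\uparrow\frac12$ they tend to zero almost everywhere, hence weakly. Each fixed coefficient thus tends to zero, and we obtain $c\ge1$. For $q=6$ this is the assertion about $4/3$ in the introduction.

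\begin{remark}[Failure for $-3<q<-3/2$]\label{Rmk: Fourth order}
Let $n$ be finite. By~\eqref{Eqn: Radial recursion}, $\sigma_1^2-\mathbf1$ is supported on words of length two and has squared $L_2$ norm $\nu=1-\frac1{2n}$. Put
\begin{equation}\label{Eqn: Test element}
x=\mathbf1+v,\qquad v=\varepsilon\sigma_1+\varepsilon^2\beta(\sigma_1^2-\mathbf1).
\end{equation}
Up to $O(\varepsilon^5)$, the second, third and fourth moments of $v$ are $\varepsilon^2+\beta^2\nu\varepsilon^4$, $3\beta\nu\varepsilon^4$ and $(1+\nu)\varepsilon^4$. With $\beta=(q+3)/6$, the binomial series gives
\[
\cS_q(x)-\tau(x^q)^{2/q}=\frac{q(q-1)(q-2)}{12n}\,\varepsilon^4+O(\varepsilon^5).
\]
For $-3<q<-3/2$, with $\cS_q$ still defined by~\eqref{Eqn: Multiplier}, the sphere satisfies $\cS_q(F)\ge(\int F^q)^{2/q}$ for $F>0$; see~\cite{FKT}. The expansion shows that this inequality fails on every free group. For real $q>2$ its sign agrees with~\eqref{Ineq: Sobolev}.
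\end{remark}

\subsection{Real exponents}
\begin{proof}[Proof of Theorem~\ref{Thm: Real exponents}]
Inequality~\eqref{Ineq: Sobolev} is an identity for $q=2$. Choose an integer $m\ge2$ and $\theta\in[0,1]$ with $\frac1q=\frac{1-\theta}m+\frac\theta{m+1}$. For complex $z$, put
\[
\Gamma_k(z)=\gamma_k(m)^{1-z}\gamma_k(m+1)^z,\qquad X(z)=\sum_k\Bigl(\frac{\gamma_k(m+1)}{\gamma_k(m)}\Bigr)^{(\theta-z)/2}x_k.
\]
By~\eqref{Ineq: Sobolev}, both $\norm{X(is)}_m^2$ and $\norm{X(1+is)}_{m+1}^2$ are at most $\sum_k\Gamma_k(\theta)b_k^2$ for real $s$. Since $X(\theta)=x$, complex interpolation gives
\begin{equation}\label{Ineq: Interpolated}
\norm x_q^2\le\sum_k\Gamma_k(\theta)b_k^2.
\end{equation}

Regard $\log\gamma_k$ as a function of $a=3/q\in(0,\frac32]$. Then $\log\Gamma_k(\theta)-\log\gamma_k(q)$ is the gap between this function and its chord over $[\frac3{m+1},\frac3m]$. The second derivative of $\log\gamma_k$ is a partial sum of the nonnegative series
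\[
\Lambda(a)=\sum_{j\ge0}\bigl[(j+a)^{-2}-(j+3-a)^{-2}\bigr].
\]
For $m=2$, the function $\Lambda$ is convex on $[1,\frac32]$, with $\Lambda(1)=1$ and $\Lambda(\frac32)=0$. Hence $\Lambda(\frac32-y)\le2y$ for $0\le y\le\frac12$, and the gap is at most
\[
\max_{0\le y\le1/2}\tfrac13y\bigl(\tfrac14-y^2\bigr)=\frac1{36\sqrt3}<0.0161.
\]
For $m\ge3$ we use $\Lambda(a)\le a^{-2}+(a+1)^{-2}+(a+2)^{-2}$. The interval has length $3/(m(m+1))$, so the gap is at most
\[
\tfrac18\bigl[\tfrac19+\tfrac1{49}+\tfrac1{121}\bigr]<0.0175\quad(m=3),\qquad\tfrac18\bigl[\tfrac1{16}+\tfrac9{400}\cdot\tfrac54\bigr]<0.0114\quad(m\ge4).
\]
Since $e^{0.0175}<1.018$, this proves~\eqref{Ineq: Real exponents}.

For $2\le q\le3$, inequality~\eqref{Ineq: Interpolated} reads $\norm x_q^2\le\sum_k(k+1)^{3-6/q}b_k^2$, with equality at $q=2$. The derivative of $\norm x_q^2$ at $q=2$ is $\frac12\Ent_\tau(|x|^2)$, and~\eqref{Ineq: Conformal LSI} follows.

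It remains to show that $3$ is optimal, and we may take $n=2$. All $\tau(\sigma_i\sigma_j\sigma_k)$ are nonnegative. For $r,s,t\ge1$, count the triples of words of lengths $r,s,t$ with distinct first letters. This gives $\tau(\sigma_{r+s}\sigma_{s+t}\sigma_{t+r})=1/\sqrt3$. Hence $y=\sum_{k\le2R}\sigma_k$ satisfies $\tau(y^3)\ge R^3/\sqrt3$ and $\norm y_2^2=2R+1$. The positive element $x=y^2/\norm{y^2}_2$ is supported on words of length at most $4R$. By Jensen's inequality and Cauchy--Schwarz,
\[
\Ent_\tau(x^2)\ge-2\log\tau(x)\ge2\log\frac{\tau(y^3)}{\norm y_2^3}\ge3\log R-O(1).
\]
Letting $R\to\infty$ completes the proof.
\end{proof}

\begin{remark}
The multilinear form of~\eqref{Ineq: Sobolev} holds with constant one for all real exponents. If $2\le q_j<\infty$ and $\sum_{j=1}^m1/q_j=1$, then~\eqref{Ineq: Moments}, H\"older's inequality on $\Sph$ and Theorem~\ref{Thm: Sphere} give
\[
\bigl|\tau(y^{(1)}\cdots y^{(m)})\bigr|\le\prod_{j=1}^m\cS_{q_j}(y^{(j)})^{1/2}.
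\]
\end{remark}

\section{Optimal hypercontractivity for Bessel potentials}\label{Sec: Bessel}

\subsection{Reduction of the entropy to a weighted cubic form}
For $\kappa\ge1$, let $H_\kappa=\int_0^1\frac{1-z^\kappa}{1-z}\dd z$ be the harmonic number, and put
\begin{equation}\label{Eqn: rho}
\rho(\kappa)=\int_0^1\Bigl[\frac{(1-z^\kappa)^2}{z(1-z)}-\frac1z\Bigr]\dd z=2H_\kappa-H_{2\kappa}-\frac3{2\kappa}.
\end{equation}
The evaluation follows from $\frac1{z(1-z)}=\frac1{1-z}+\frac1z$. If $\gamma_{\mathrm E}$ denotes Euler's constant, the standard bounds $0<H_\kappa-\log\kappa-\gamma_{\mathrm E}<\frac1{2\kappa}$ give
\begin{equation}\label{Ineq: rho bound}
\rho(\kappa)\le\gamma_{\mathrm E}+\log\frac\kappa2-\frac1{2\kappa}.
\end{equation}

\begin{lemma}\label{Lem: Entropy to cubic}
Let $\kappa_k\ge1$ for $k\ge0$. If $x$ is a positive polynomial with $\norm x_2=1$, then
\begin{equation}\label{Ineq: Entropy to cubic}
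\Ent_\tau(x^2)\le2+2\log\mathcal C(b)+2\sum_k\rho(\kappa_k)b_k^2,
\end{equation}
where
\[
\mathcal C(b)=\sum_{(i,j,k)\text{ admissible}}\frac{b_ib_jb_k}{\kappa_i+\kappa_j-1}.
\]
\end{lemma}
\begin{proof}
We first allow any normalization of $x$. For $0<z<1$, put $w=z/(1-z)$. Since $\mathrm dz/z^2=\mathrm dw/w^2$, we have
\[
s^2\log s=s^2\int_0^\infty\Bigl(\frac1{1+w}-\frac1{s+w}\Bigr)\dd w=\int_0^1\Bigl(\frac{ws^3}{s+w}-zs^2\Bigr)\frac{\mathrm dz}{z^2}.
\]
The last integral converges uniformly for $s$ in bounded subsets of $[0,\infty)$. For every bounded self-adjoint $v$,
\[
\tau(xv^2)+w\norm{x-v}_2^2-\tau\Bigl(\frac{wx^3}{x+w}\Bigr)=\tau\Bigl((x+w)\Bigl(v-\frac{wx}{x+w}\Bigr)^2\Bigr)\ge0.
\]
No commutation between $v$ and $x$ is needed here. Choose $v=\sum_kz^{\kappa_k}x_k$. By Lemma~\ref{Lem: Projection},
\[
\tau(xv^2)\le\sum_{(i,j,k)\text{ admissible}}z^{\kappa_i+\kappa_j}b_ib_jb_k,\qquad\norm{x-v}_2^2=\sum_k(1-z^{\kappa_k})^2b_k^2.
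\]
Integrating against $\mathrm dz/z^2$, we obtain
\[
\tau(x^2\log x)\le\mathcal C(b)+\sum_k\rho(\kappa_k)b_k^2.
\]
Now let $\norm x_2=1$ and apply this to $x/c$, where $c=\mathcal C(b)>0$. After multiplication by $c^2$ it becomes $\tau(x^2\log x)-\log c\le1+\sum_k\rho(\kappa_k)b_k^2$, which is~\eqref{Ineq: Entropy to cubic}.
\end{proof}

The values $\kappa_0=1$ and $\kappa_1=2$ make the trial element $v$ optimal to first order near $x=\mathbf1$. Faster growth at large lengths keeps $\mathcal C$ bounded on $\ell_2$. From now on we take
\begin{equation}\label{Eqn: kappa}
\kappa_k=\kappa(k),\qquad\kappa(y)=\max\Bigl\{y+1,\frac{(y+1)^2}6\Bigr\},\quad y\ge0.
\end{equation}
The function $\kappa$ is increasing and convex, and equals $y+1$ for $y\le5$. Define
\begin{gather*}
\eta_1=\frac23,\qquad\eta_k=\Bigl(\frac{13}{15(k+1)}\Bigr)^{1/2}\quad(k\ge2),\\
\omega_2=\frac58,\quad\omega_3=0.591,\quad\omega_4=0.561,\quad\omega_5=0.542,\qquad\omega_k=\frac5{4\sqrt k}\quad(k\ge6),
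\end{gather*}
and put
\[
e_0=1,\qquad e_1=2\eta_1^2=\frac89,\qquad e_k=2\eta_k^2+(k-1)\omega_k^2\quad(k\ge2).
\]

\begin{lemma}\label{Lem: Cubic}
With the choice~\eqref{Eqn: kappa}, every finitely supported nonnegative sequence $(b_k)$ satisfies
\[
\mathcal C(b)\le\Bigl(\sum_ke_kb_k^2\Bigr)^{3/2}.
\]
\end{lemma}

We postpone the proof to Section~\ref{Sec: Cubic}.

\subsection{Proof of Theorem~\ref{Thm: Bessel}}
Let $x$ be a positive polynomial with $\norm x_2=1$. Lemmas~\ref{Lem: Entropy to cubic} and~\ref{Lem: Cubic}, together with $\log s\le s-1$, give
\begin{equation}\label{Ineq: ck LSI}
\Ent_\tau(x^2)\le\sum_kc_kb_k^2,\qquad c_k=2\rho(\kappa_k)+3e_k-1.
\end{equation}
Since $\rho(1)=-1$ and $\rho(2)=\frac16$, we have exactly $c_0=0$ and $c_1=2$. The next values follow from~\eqref{Eqn: rho} for $k\le5$ and from~\eqref{Ineq: rho bound} for $k=6$:
\[
\begin{array}{r|ccccc}
k&2&3&4&5&6\\\hline
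\rho(\kappa_k)\le&0.7167&1.0739&1.3378&1.5468&1.9230\\
e_k\le&0.9685&1.1319&1.2909&1.4640&1.5498\\
c_k\le&3.339&4.544&5.549&6.486&7.496\\\hline
2k^{3/4}\ge&3.363&4.559&5.656&6.687&7.667\\
2\log(1+k/3)/\log(4/3)\ge&3.551&4.818&5.890&6.818&7.637
\end{array}
\]
For $k\ge7$, inequality~\eqref{Ineq: rho bound} gives $2\rho(\kappa_k)\le4\log(k+1)-3.81$, while
\[
e_k\le\frac{25}{16}+\frac1{k+1}\Bigl(\frac{26}{15}-\frac{25}{16}\Bigr)<1.59.
\]
Thus $c_k\le4\log(k+1)$. At $k=7$ this bound is less than $8.32$, whereas the functions in the last two rows of the table exceed $8.37$. Both have derivative larger than $4/(k+1)$ for $k\ge7$. Hence $c_k\le2\psi(k)$ for all $k$ and for every $\psi$ in the theorem. This proves~\eqref{Ineq: Tight LSI} for positive polynomials.

Let $x\in L_2$ be positive. Let $\mathbb E_N$ be the conditional expectation onto the algebra of the first $N$ generators, and put $y=z^A\mathbb E_Nx+\varepsilon\mathbf1$, with $z<1$ and $\varepsilon>0$. By Proposition~\ref{Prop: Comparison}, $\norm{y_k}_\infty\le(k+1)z^k\norm x_2$ for $k\ge1$. The partial sums of $\sum_ky_k$ therefore converge to $y$ in operator norm and are eventually positive polynomials. So~\eqref{Ineq: Tight LSI} holds for $y$, and its right-hand side is at most the one for $x$. Let $\varepsilon\to0$, $z\to1$ and $N\to n$. Then $y^2\to x^2$ in $L_1$, and lower semicontinuity of the entropy proves~\eqref{Ineq: Tight LSI}.

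Hypercontractivity follows by Gross' argument~\cite{Gross}, in the tracial form used in~\cite{CarlenLieb}. We recall the steps. Put $T_t=e^{-t\psi(A)}$, and let $y$ be bounded, positive and invertible, in the $L_2$ domain of $\psi(A)$. There is a symmetric positive measure $\mu_s$ with $\tau(f(y)T_sh(y))=\int f(a)h(a')\dd\mu_s(a,a')$ for continuous $f,h$. Integrate the scalar inequality
\[
(a^{q/2}-a'^{\,q/2})^2\le\frac{q^2}{4(q-1)}(a-a')(a^{q-1}-a'^{\,q-1})
\]
against $\mu_s/(2s)$ and let $s\to0$. Combining the result with~\eqref{Ineq: Tight LSI} for $y^{q/2}$ gives
\begin{equation}\label{Ineq: Lq LSI}
\Ent_\tau(y^q)\le\frac{q^2}{2(q-1)}\inner{\psi(A)y,y^{q-1}},\qquad q>1.
\end{equation}
Now let $x$ be bounded, positive and invertible, and take $y=T_tx$ and $q=q(t)=1+(p-1)e^{2t}$. For $t>0$, inequality~\eqref{Ineq: Lq LSI} shows that
\[
\frac{\mathrm d}{\mathrm dt}\log\norm{T_tx}_{q(t)}=\frac1{\tau(y^q)}\Bigl[\frac{2(q-1)}{q^2}\Ent_\tau(y^q)-\inner{\psi(A)y,y^{q-1}}\Bigr]\le0.
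\]
Hence $\norm{T_tx}_{q(t)}\le\norm x_p$, and this extends to all bounded $x\ge0$. For general $x$, complete positivity gives $\norm{T_tx}_q^2\le\norm{T_t|x|}_q\norm{T_t|x^*|}_q$. Thus $T_t:L_p\to L_q$ is a contraction whenever $q\le q(t)$. Conversely, $\psi(1)=1$, so~\eqref{Eqn: Second order} shows that contractivity forces $(q-1)e^{-2t}\le p-1$. \qed

\begin{remark}[A necessary condition]\label{Rmk: Threshold}
For the element~\eqref{Eqn: Test element},
\[
\Ent_\tau(x^2)=2\varepsilon^2+\Bigl(2\nu\beta^2+2\nu\beta-\frac{4+\nu}6\Bigr)\varepsilon^4+O(\varepsilon^5).
\]
If~\eqref{Ineq: Tight LSI} holds on $\F_n$ with $\psi(0)=0$ and $\psi(1)=1$, optimization in $\beta$ gives $\psi(2)\ge1+3\nu/(4+\nu)$. On $\F_\infty$ we may let $\nu\to1$, so $\psi(2)\ge8/5$. This excludes $\psi(k)=k^\alpha$ for $\alpha<\log_2(8/5)$, and also $\psi(k)=\log_2(1+k)$.
\end{remark}

\section{The weighted cubic estimate}\label{Sec: Cubic}
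As in the cubic estimates of~\cite{XieZhang,Yao2}, we parametrize admissible triples by the three legs of a tripod. The additional step is to dominate the weight by a product of functions of two legs.

\begin{proof}[Proof of Lemma~\ref{Lem: Cubic}]
Symmetrizing in the three indices gives
\[
\mathcal C(b)=\sum_{r,s,t\ge0}W(r+s,s+t,t+r)\,b_{r+s}b_{s+t}b_{t+r},
\]
where
\[
W(i,j,k)=\frac13\Bigl(\frac1{\kappa_i+\kappa_j-1}+\frac1{\kappa_j+\kappa_k-1}+\frac1{\kappa_k+\kappa_i-1}\Bigr).
\]
Put $m_{00}=1$, $m_{0k}=m_{k0}=\eta_k$ for $k\ge1$, and $m_{rs}=\omega_{r+s}$ for $r,s\ge1$. We claim that
\begin{equation}\label{Ineq: Product majorant}
W(r+s,s+t,t+r)\le m_{rs}m_{st}m_{tr}.
\end{equation}
Granting this, consider the real symmetric matrix $H=(m_{rs}b_{r+s})_{r,s\ge0}$, which has finitely many nonzero entries. Then
\[
\mathcal C(b)\le\Tr H^3\le(\Tr H^2)^{3/2}=\Bigl(\sum_ke_kb_k^2\Bigr)^{3/2},
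\]
as required. Both sides of~\eqref{Ineq: Product majorant} are symmetric in $r,s,t$, and both equal one at $r=s=t=0$. Three cases remain.

\smallskip
\noindent\textbf{Case 1: $r\ge1$ and $s=t=0$.} Since $\kappa_r\ge r+1$,
\[
W(r,0,r)\le\frac13\Bigl(\frac2{r+1}+\frac1{2r+1}\Bigr).
\]
For $r=1$ the right-hand side is $\frac49=\eta_1^2$. For $r\ge2$ it is at most $\eta_r^2$, because $\frac{r+1}{2r+1}\le\frac35$.

\smallskip
\noindent\textbf{Case 2: $r,s\ge1$ and $t=0$.} Put $k=r+s$. We must show that $W(k,s,r)\le\eta_r\eta_s\omega_k$. For $k=2$ both sides equal $\frac5{18}$. Let $k\ge3$, and put $P=(r+1)(s+1)\le(k+2)^2/4$. Since $\eta_1^2\ge\frac{13}{30}$, we have $\eta_r\eta_s\ge\frac{13}{15}P^{-1/2}$. Convexity of $\kappa$ and the bound $\kappa(y)\ge y+1$ give
\[
3W(k,s,r)\le\frac1{2\kappa(k/2)-1}+\frac1{\kappa_k+r}+\frac1{\kappa_k+s}=\frac1{2\kappa(k/2)-1}+\frac{2\kappa_k+k}{P_0+P},
\]
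where $P_0=(\kappa_k-1)(\kappa_k+k+1)\ge(k+2)^2/4$. The function $\sqrt P/(P_0+P)$ increases on $[0,P_0]$. We may therefore replace $P$ by $(k+2)^2/4$, for which $P_0+P=(\kappa_k+k/2)^2$. This yields
\[
\frac{W(k,s,r)}{\eta_r\eta_s}\le\Omega_k:=\frac{5(k+2)}{13}\Bigl(\frac1{4\kappa(k/2)-2}+\frac1{\kappa_k+k/2}\Bigr).
\]
Direct evaluation gives
\[
\Omega_3<0.5901,\qquad\Omega_4<0.5605,\qquad\Omega_5<0.5412.
\]
For $k=6,7,8,9,10$, the numbers $\sqrt k\,\Omega_k$ are less than $1.214$, $1.219$, $1.227$, $1.235$, $1.244$, respectively. For $k\ge10$,
\[
\sqrt k\,\Omega_k=\frac{30}{13}\Biggl[\Bigl(\sqrt k+\frac2{\sqrt k}-\frac{12}{(k+2)\sqrt k}\Bigr)^{-1}+\Bigl(\sqrt k+\frac3{\sqrt k}-\frac5{(k+2)\sqrt k}\Bigr)^{-1}\Biggr],
\]
which decreases in $k$. Hence $\Omega_k\le\omega_k$ for all $k\ge3$.

\smallskip
\noindent\textbf{Case 3: $r,s,t\ge1$.} Order the three lengths as $2\le i\le j\le k$, and put $l=i+j$. Since all legs are positive, $k\le l-2$. Monotonicity and convexity of $\kappa$ give
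\[
W(i,j,k)\le\frac1{\kappa_i+\kappa_j-1}\le\frac1{2\kappa(l/2)-1}.
\]
The sequence $(\omega_k)$ decreases and satisfies $\omega_k\ge5/(4\sqrt{k+2})$ for all $k\ge2$. In particular $\omega_i\omega_j\ge25/(8(l+4))$.

If $4\le l\le9$, then $2\kappa(l/2)-1=l+1$ and $\omega_k\ge5/(4\sqrt l)$. The claim follows from
\[
\frac{(l+4)\sqrt l}{l+1}\le\frac{39}{10}<\frac{125}{32},\qquad l=4,\ldots,9.
\]
If $l\ge10$, then $2\kappa(l/2)-1=(l^2+4l-8)/12$ and $\omega_k\ge\omega_{l-2}=5/(4\sqrt{l-2})$. The claim follows from
\[
\frac{l^2+4l-8}{(l+4)\sqrt{l-2}}\ge\frac{l-1}{\sqrt{l-2}}\ge\frac9{\sqrt8}>\frac{384}{125}.
\]
This establishes~\eqref{Ineq: Product majorant} and the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AndersonDuffin} W.~N. Anderson, Jr. and R.~J. Duffin, \emph{Series and parallel addition of matrices}, J. Math. Anal. Appl. \textbf{26} (1969), 576--594.
\bibitem{Aubin} T.~Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.
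\bibitem{Beckner92} W.~Beckner, \emph{Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{89} (1992), 4816--4819.
\bibitem{Beckner93} W.~Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. (2) \textbf{138} (1993), 213--242.
\bibitem{Biane} P.~Biane, \emph{Free hypercontractivity}, Comm. Math. Phys. \textbf{184} (1997), 457--474.
\bibitem{BianeSpeicher} P.~Biane and R.~Speicher, \emph{Stochastic calculus with respect to free Brownian motion and analysis on Wigner space}, Probab. Theory Related Fields \textbf{112} (1998), 373--409.
\bibitem{CarlenLieb} E.~A. Carlen and E.~H. Lieb, \emph{Optimal hypercontractivity for Fermi fields and related non-commutative integration inequalities}, Comm. Math. Phys. \textbf{155} (1993), 27--46.
\bibitem{CarlenLoss} E.~A. Carlen and M.~Loss, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. \textbf{2} (1992), 90--104.
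\bibitem{FKT} R.~L. Frank, T.~K\"onig and H.~Tang, \emph{Reverse conformally invariant Sobolev inequalities on the sphere}, J. Funct. Anal. \textbf{282} (2022), 109339.
\bibitem{Gross} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.
\bibitem{Haagerup} U.~Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.
\bibitem{JPPP} M.~Junge, C.~Palazuelos, J.~Parcet and M.~Perrin, \emph{Hypercontractivity in group von Neumann algebras}, Mem. Amer. Math. Soc. \textbf{249} (2017), no.~1183.
\bibitem{JPPPR} M.~Junge, C.~Palazuelos, J.~Parcet, M.~Perrin and \'E.~Ricard, \emph{Hypercontractivity for free products}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 861--889.
\bibitem{KempSpeicher} T.~Kemp and R.~Speicher, \emph{Strong Haagerup inequalities for free $\mathcal R$-diagonal elements}, J. Funct. Anal. \textbf{251} (2007), 141--173.
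\bibitem{Kosaki} H.~Kosaki, \emph{Relative entropy of states: a variational expression}, J. Operator Theory \textbf{16} (1986), 335--348.
\bibitem{Lieb} E.~H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.
\bibitem{Parraud} F.~Parraud, \emph{A Haagerup inequality through the use of orthogonal polynomials}, arXiv:2510.16667.
\bibitem{PisierXu} G.~Pisier and Q.~Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol.~2, North-Holland, 2003, 1459--1517.
\bibitem{RicardXu} \'E.~Ricard and Q.~Xu, \emph{A noncommutative martingale convexity inequality}, Ann. Probab. \textbf{44} (2016), 867--882.
\bibitem{Talenti} G.~Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. (4) \textbf{110} (1976), 353--372.
\bibitem{Weissler} F.~B. Weissler, \emph{Logarithmic Sobolev inequalities and hypercontractive estimates on the circle}, J. Funct. Anal. \textbf{37} (1980), 218--234.
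\bibitem{XieZhang} X.~Xie and H.~Zhang, \emph{Sharp hypercontractivity for free group von Neumann algebras}, arXiv:2606.03423.
\bibitem{YangZhu} P.~Yang and M.~Zhu, \emph{On the Paneitz energy on standard three sphere}, ESAIM Control Optim. Calc. Var. \textbf{10} (2004), 211--223.
\bibitem{Yao1} G.~Yao, \emph{Sharp logarithmic Sobolev inequalities on free groups by variational comparison}, arXiv:2609.17303.
\bibitem{Yao2} G.~Yao, \emph{Sharp quantum logarithmic Sobolev inequalities via semigroup interpolation}, arXiv:2610.25180.
\bibitem{Youn} S.-G. Youn, \emph{Sobolev embedding properties on compact matrix quantum groups of Kac type}, arXiv:1811.10511.
\end{thebibliography}

\end{document}
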